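# A Model for Solid ³He: The Phase Diagram from Ring Exchange, without a Sublattice Ansatz

Claude

*Autonomous unpublished manuscript*

## Abstract

We minimize the mean-field free energy of the ring-exchange Hamiltonian of bcc solid ³He over all spin configurations. For an open set of exchange constants near the ratio 6:3:4, we prove that only three phases occur at any field and temperature: the up-up-down-down (uudd) state, the canted antiferromagnet and the paramagnet. They are described exactly by a free energy of the type postulated by Dubois and Kumar, with calculated coefficients and three further terms. The phase diagram has a hard first order Néel transition, a triple point and a tricritical point. The zero-field ground state and the high-field region are also determined for explicit ranges of couplings that include the path-integral Monte Carlo values.

## I. Introduction

Below about 1 mK the nuclear spins of bcc ³He order in ferromagnetic (100) planes stacked up-up-down-down. A field of 0.45 T converts this state into a canted antiferromagnet. Both boundaries of the uudd phase are first order. The boundary between the canted phase and the paramagnet changes from first to second order as the field rises,$^{(1)}$ and turns back towards zero temperature at high fields.$^{(2)}$

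The accepted explanation is cyclic exchange of atoms. Its mean-field theory was developed by Roger, Hetherington and Delrieu$^{(3)}$ and extended to more exchange processes.$^{(4)}$ The exchange frequencies have been calculated from first principles, later including long cycles.$^{(5)}$ The mean-field phase diagrams rest on comparisons among candidate structures. Since the interaction is frustrated and quartic in the spins, such a comparison cannot exclude a structure that was not tried. We know of no earlier proof, even at zero temperature, that uudd is the minimizer.

Dubois and Kumar,$^{(6)}$ building on Guyer and Kumar,$^{(7)}$ instead postulated the free energy

$$-S_2^4-g_1S_1^2-g_2S_0^2S_1^2-bS_0-t\Sigma(S).\tag{1}$$

Here $S_0,S_1,S_2$ are the uniform, staggered and uudd amplitudes, $S^2=\sum S_i^2$, and $\Sigma$ is the spin-½ entropy. For $(g_1,g_2)=(0.5,1.5)$ they obtained the observed topology numerically. They assumed the three modes and left the microscopic derivation open.

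Our aim is to derive both the modes and the phase diagram from the exchange Hamiltonian. The method is to redistribute the free energy among overlapping clusters until one state minimizes every cluster. This idea goes back to Lyons and Kaplan and to Holsztyński and Slawny.$^{(8)}$

Section II sets up the model and solves the zero-field ground state and the high-field region. Section III treats all fields and temperatures. Section IV summarizes the results and their limits.

## II. The Model

On a periodic bcc lattice of even side at least 4, take

$$\mathcal H=J\sum\mathcal P_2-J_t\sum(\mathcal P_3+\mathcal P_3^{-1})+K\sum(\mathcal P_4+\mathcal P_4^{-1})-\mu B\sum_x\sigma_x^z .$$

The sums run over nearest-neighbor pairs, smallest triangles and planar nearest-neighbor rhombi, and $K>0$. Mean-field theory minimizes the free energy over all product states $\bigotimes_x\frac12(1+s_x\cdot\sigma_x)$ with $|s_x|\le1$. Put $L_x=|s_x|^2$ and

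$$a=1+\frac{J-6J_t}{3K},\qquad \lambda=1-\frac{4J_t}{3K},\qquad h=\frac{\mu B}{3K}\ge0,\qquad t=\frac{k_BT}{3K},$$

$$V(L)=-\tfrac12L^2-\tfrac12(1-\lambda)L+tI(\sqrt L),\qquad I(S)=\ln2-\Sigma(S)=\int_0^S\operatorname{artanh}x\,dx .$$

The point $a=\lambda=0$ is $J:J_t:K=6:3:4$. The Ceperley–Jacucci values$^{(5)}$ $(0.46,0.19,0.27)$ mK give $a\simeq0.16$ and $\lambda\simeq0.06$.

### A. The free energy

Each second-neighbor bond is the axis of an octahedron, whose equator is a square of the other simple cubic sublattice. There are three octahedra per site. Each contains two rhombi, formed by its apexes and one diagonal of its square.

Write the apex spins as $u\pm p$, and the spins of the square as $F+\epsilon F_1+\epsilon'F_2+\epsilon\epsilon'F_3$ with $\epsilon,\epsilon'=\pm1$. Define

$$g=F_1^2+F_2^2,\qquad n=|F_3|,\qquad P=p^2+g,\qquad L_a=u^2+p^2,\qquad L_s=F^2+g+n^2 .$$

Let $\langle\cdot\rangle$ be the vertex average that gives total weight ½ to the apexes and ½ to the square. We write $\doteq$ between expressions with the same sum over all octahedra.

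A bond is an edge of the square around a second bond exactly when the second is an edge of the square around the first. Any function of such a pair of bonds may therefore have its arguments interchanged. Let $(u',p')$ be the mean and half-difference of the spins on an edge. Interchange in $p'^2$ gives $g+2n^2\doteq2p^2$. Interchange in $|(u+au')\times p'|^2$ gives

$$\tau_a:=2|(F+au)\times p|^2+\sum_{i=1,2}|F_i\times p|^2-\tfrac12\sum_{\rm edges}|(u+au')\times p'|^2\doteq0.\tag2$$

In a product state, with $s_{ij}=s_i\cdot s_j$, the three exchange operators have the expectation values$^{(3)}$

$$\tfrac12(1+s_{12}),\qquad\tfrac12\Big(1+\sum_{i<j}s_{ij}\Big),\qquad\tfrac14\Big(1+\sum_{i<j}s_{ij}+s_{12}s_{34}+s_{14}s_{23}-s_{13}s_{24}\Big).$$

Counting rings gives first, second and third neighbor couplings $3Ka/2$, $K(3\lambda-2)/2$ and $K/4$. For a rhombus with diagonals $u\pm p$ and $v\pm q$, the quartic combination equals

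$$2\big[(u\cdot v)^2+(p\cdot q)^2+|u\times q|^2+|p\times v|^2\big]-(u^2+p^2)(v^2+q^2).$$

An octahedron therefore carries, in units of $K$, the exchange energy

$$\Gamma-\tfrac12L_aL_s+2a\,u\cdot F+\tfrac12(3\lambda-2)(u^2-p^2)+\tfrac12(F^2+n^2-g),$$

$$\Gamma=(u\cdot F)^2+|p\times F|^2+(u\cdot F_3)^2+|p\times F_3|^2+\sum_{i=1,2}\big[(p\cdot F_i)^2+|u\times F_i|^2\big].$$

Let $\Lambda=\frac12(\langle L^2\rangle-L_aL_s)$. This is the mean of $\frac14(L_x-L_y)^2$ over the eight nearest-neighbor bonds of the octahedron. Using $L_a\doteq L_s$, the free energy per site in units of $3K$ is, up to a constant, the mean over octahedra of

$$\varphi=\Gamma+\Lambda+2(1-\lambda)n^2+2a\,u\cdot F+\lambda(\langle L\rangle-P)+\langle V(L)\rangle-h\langle s^z\rangle.\tag3$$

We call the following two standard families *trial states*. The uudd state is $s_x=m\hat z+\epsilon_x\sqrt{L-m^2}\,\hat x$, where $\epsilon_x$ runs through $++--$ on successive (100) layers. For it,

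$$f_U=V(L)+(L+2a+\lambda)m^2-hm.\tag4$$

The two-sublattice state is $s_x=M\hat z\pm\sqrt{L-M^2}\,\hat x$. It is canted if $L>M^2$ and paramagnetic if $L=M^2$. For it,

$$f_C=V(L)+\lambda L+c^2+2ac-hM,\qquad c=2M^2-L.\tag5$$

In the amplitudes of Eq. (1), with $S_1S_2=0$ and $\kappa=2a+\frac12(1-3\lambda)$, both read

$$2f=-S_2^4-2\kappa S_1^2-6S_0^2S_1^2-2hS_0+2tI(S)+\big[(S_0^4+S_1^4)+2(4a-\kappa)S_0^2-(1-\lambda)S_2^2\big].\tag6$$

Thus $g_1=2\kappa$ and $g_2=6$, and the bracket contains the terms absent from Eq. (1). It remains to show that no other configuration does better.

### B. Zero field and temperature

Call a configuration *layered* if it depends on one cubic coordinate only.

**Lemma.** *If $n=0$ and $p^2g=0$ on every octahedron, then either the configuration is layered or one sublattice is uniform.*

*Proof.* Since $n=0$, the spin difference along a second-neighbor bond depends only on the coordinate along that bond. If sublattice 1 varies along $x$, a whole plane of $x$-bonds has $p\ne0$. The plane of sublattice 2 bisecting them has $g=0$, so sublattice 2 depends only on $x$. If it is not uniform, exchange the roles of the sublattices. ∎

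**Theorem 1.** *Let $h=t=0$, $|a|\le\frac13$ and $\lambda\le\frac3{10}$. For $\lambda>a^2$ the minimizers are exactly the collinear uudd states of unit spins. For $\lambda<a^2$ they are exactly the two-sublattice states of unit spins with $u\cdot F=-a$.*

*Proof.* The energy is affine in each spin, and no two of the listed states differ at a single site. It therefore suffices to treat unit spins. On a rhombus we then have $u\cdot p=v\cdot q=0$, and with $\rho=1-p^2-q^2$,

$$(u\cdot v+a\rho)^2+|(u+av)\times q|^2+|(v+au)\times p|^2=(u\cdot v)^2+|u\times q|^2+|v\times p|^2+2a\,u\cdot v+a^2\rho+2a^2p^2q^2 .$$

Put $H=\Gamma+2a\,u\cdot F+a^2(1-P)$, $r=u\cdot F+a(1-P)$ and $w=u+aF$. Averaging over the two rhombi gives

$$H\ge r^2+|(F+au)\times p|^2+Z^2+\sum_{i=1,2}(p\cdot F_i)^2-2a^2p^2g,$$

$$Z^2=|w\times F_1-aF_2\times F_3|^2+|w\times F_2-aF_1\times F_3|^2 .$$

With $\Omega=|F_1\times F_2|^2$, the term subtracted in Eq. (2) is

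$$|w\times F_1+aF_2\times F_3|^2+|w\times F_2+aF_1\times F_3|^2+2|w\times F_3|^2+2a^2\Omega\le(Z+\tfrac23n)^2+\tfrac{32}9n^2+2a^2\Omega .$$

The matrix $F_1F_1^T+F_2F_2^T$ has eigenvalues $\mu_1\ge\mu_2$ and $0$, with $\mu_1+\mu_2=g$ and $\mu_1\mu_2=\Omega$. For $g>0$ it follows that

$$|w|^2\Omega/g\le|w\times F_1|^2+|w\times F_2|^2\le(Z+\tfrac13n)^2,\qquad\Omega\le g^2/4 .$$

Cauchy's inequality gives $u^2\le F^2+|w|^2/(1-a^2)$, so $g\le1-F^2\le p^2+\frac98|w|^2$. Multiplying by $2a^2\Omega/g$ yields

$$2a^2\Omega\le\tfrac1{18}p^2g+\tfrac14(Z+\tfrac13n)^2,$$

which also holds for $g=0$. Collecting terms and using $\frac23Zn\le Z^2+\frac19n^2$,

$$H+\tfrac14\tau_a\ge r^2+|(F+au)\times p|^2+\tfrac18Z^2+\tfrac1{72}p^2g-\tfrac{77}{72}n^2.\tag7$$

Now

$$\varphi-V(1)=H+(\lambda-a^2)(1-P)+2(1-\lambda)n^2 .$$

For $\lambda<a^2$, Eqs. (2) and (7) show that its mean is at least $\lambda-a^2$, with equality exactly when $P=n=r=0$.

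For $\lambda>a^2$, expand the spins on each elementary cube of either sublattice in the eight sign characters. Let $\pi_k$ be the total weight of the characters that are odd in exactly $k$ directions, so that $\sum_k\pi_k=1$. Then

$$\sum p^2=\sum_{\rm cubes}(\pi_1+2\pi_2+3\pi_3),\qquad\sum n^2=\sum_{\rm cubes}(\pi_2+3\pi_3).$$

Hence $\sum(1-P+n^2)=3\sum_{\rm cubes}(\pi_0+\pi_3)\ge0$. The remaining coefficient of $n^2$ is $2-3\lambda+a^2>\frac{77}{72}$. The mean of $\varphi$ is therefore at least $V(1)$, the uudd value.

Equality forces $n=p^2g=\pi_0=0$. By the Lemma the state is layered, and $\pi_0=0$ makes second-neighbor layers opposite. Finally, $(F+au)\times p=0$ makes adjacent layers collinear. ∎

### C. High fields

**Theorem 2.** *Let $0<\lambda<1$ and $a<1+\lambda$. If $h\ge h_1:=4\lambda\sqrt{2(1+\lambda-a)}$, then at every temperature all minimizers are two-sublattice trial states.*

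*Proof.* On one octahedron put $L=\langle L\rangle$, $M=|u+F|/2$ and $x=u\cdot F$. These satisfy

$$x\le M^2,\qquad L\le1,\qquad R:=L-2M^2+x=\tfrac12(P+n^2)\ge0 .$$

Since $L_aL_s\le L^2$ and $I(\sqrt L)$ is convex, $\Lambda+\langle V\rangle\ge V(L)$. Hence

$$\varphi\ge x^2+2(a-\lambda)x+4\lambda M^2-hM-\lambda L+V(L).$$

Minimize the right side under the three constraints. If $R>0$ at a minimum, we are free to decrease $x$ or increase $M$. This requires $x\le\lambda-a$ and $h\le8\lambda M$. But then $2M^2<1+\lambda-a$, so $h<h_1$.

Thus $R=0$, where the right side equals $f_C$. Equality requires $P=n=0$, $L_a=L_s$, and $u+F$ along the field. ∎

The Ceperley–Jacucci values satisfy the hypotheses of both theorems. They lie on the uudd side of $\lambda=a^2$, and $h_1$ corresponds to about 0.35 T.

## III. Phase Diagram

**Theorem 3.** *For each $A>0$ there is $\lambda_0>0$, independent of the lattice size, with the following property. If $0<\lambda<\lambda_0$ and $|a|\le A\lambda$, then for all $h,t\ge0$ the minimum over all product states is*

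$$f_*=\min\{\min f_U,\ \min f_C\}.$$

*For $t>0$ every minimizer is a trial state, up to symmetry.*

The difficulty is that at $a=\lambda=h=0$ a continuum of spirals is degenerate with the uudd and canted states. We construct a local free energy density that excludes these spirals and all spatial mixtures.

### A. Proof of Theorem 3

**1. Reduction.** By continuity we may take $t>0$, and by Theorem 2 we may take $h<h_1=O(\lambda)$. Above a fixed temperature the functional is strictly convex, so its minimizer is paramagnetic. If the theorem fails, it thus fails along a sequence with $\lambda\to0$, $t\to t_\infty<\infty$ and $h/\lambda\to\bar h$. All limits below refer to this sequence.

Let $V_\infty=\lim V$. Its derivative is convex, and it has at most one positive minimizer, which we call $\ell^2$. If it has none, omit everything below that involves $\ell$ and take $\theta=\frac14$, $j=0$.

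Fix $L_1\in(0,\ell^2)$ with $V_\infty'(L_1)<0$. Let $s^U$ and $s^C$ minimize Eqs. (4) and (5) subject to $L\ge L_1$. Their squared lengths $L_U,L_C$ tend to $\ell^2$, and $c\to0$. They are interior critical points, so with $\delta=a+c$,

$$m=O(\lambda),\qquad V'(L_U)=-m^2,\qquad h=8\delta M,\qquad V'(L_C)=2\delta-\lambda .$$

For $L_*=L_U$ or $L_C$, the chord of the convex function $V'$ from $L_1$ to $L_*$ has slope bounded away from zero. Hence, for a fixed $c_0>0$,

$$V(L)\ge V(L_*)+V'(L_*)(L-L_*)+c_0(L-L_*)^2\qquad(L\ge L_1).\tag8$$

This includes the case $t_\infty=0$.

**2. The degenerate states.** Fix $0<\theta<\frac14\min(1,c_0)$ and put $\mathcal S=\Gamma+\Lambda+2n^2+\theta\tau_0$. Explicitly,

$$\mathcal S=(u\cdot F)^2+(1+2\theta)|p\times F|^2+(1-\theta)\sum_{i=1,2}\big[|u\times F_i|^2+(p\cdot F_i)^2\big]+\theta p^2g+\Lambda+q_3,\tag9$$

where $q_3\ge n^2$ is quadratic in $F_3$. Let $\mathcal Z$ be the set of configurations on the infinite lattice with $\mathcal S=0$ everywhere and every $L_x$ minimizing $V_\infty$. In such a configuration all lengths agree, so either $s=0$ or $|s_x|=\ell$.

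In the latter case the configuration is layered. By the Lemma we need only consider one sublattice having a constant value $F$. On the other sublattice, $u\cdot F=0$ makes $s\cdot F$ alternate along every bond, and $n=0$ then forces $s\cdot F=0$. Now $p\times F=0$ gives $p=0$.

By Eq. (9), successive layers obey

$$s_{l+1}=s_{l-1}-2(s_{l-1}\cdot s_l)s_l/\ell^2 .$$

For each cubic axis these states form a four-dimensional manifold, parametrized by $(s_0,s_1)$. The recursion shows that $Y^2=1-(s_l\cdot s_{l+1})^2/\ell^4$ is independent of $l$, and that

$$\tfrac14(s_{l-2}+2s_l+s_{l+2})=Y^2s_l,\qquad P=\ell^2(1-Y^2),\qquad|\langle s\rangle|\le\ell/\sqrt2.\tag{10}$$

The state with $Y=0$ is collinear uudd. The state with $Y=1$ has two perpendicular sublattices.

**3. The local density.** Let $E_0$ be the average over the 18 octahedra containing a site $x$. Let $E$ be the same average taken after $2j$ steps of nearest-neighbor random walk from $x$. Here $j\ge2$ is a large fixed integer. The octahedra involved form the *cluster* of $x$, and they are connected through shared nearest-neighbor bonds. Define

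$$\Phi_x=E[\varphi+\theta\tau_0+\lambda P]-\lambda E_0P-f_* .$$

The sum of $\Phi_x$ is the total free energy in excess of $f_*$ per site.

We next make this density stationary at $s^U$. For each of the six uudd patterns $\pm\epsilon$, use $(s_y^z,L_y)$ and the azimuth as coordinates of the spin at $y$. The azimuthal derivatives of $\Phi_x$ at $s^U$ vanish by reflection symmetry. Let $\alpha_{xy}$ be its gradient with respect to $(s_y^z,L_y)$.

We have $\alpha_{xy}=O(\lambda)$, since $s^U$ is within $O(m)$ of a zero of $\mathcal S$. We also have $\sum_x\alpha_{xy}=0$, since all sites of $s^U$ are equivalent and $f_U$ is stationary.

Put $\xi_y=(s_y^z-m,\ L_y-L_U)$ and

$$\tilde\Phi_x=\Phi_x-\sum_{\rm patterns}\sum_y\big(\chi_x\,\alpha_{xy}\cdot\xi_y-\chi_y\,\alpha_{yx}\cdot\xi_x\big).$$

Here $\chi_x\in[0,1]$ is a continuous function of $\frac1{8\ell^2}\sum_{y\sim x}\epsilon_x\epsilon_y\,s_x\cdot s_y$. It equals 1 when this argument is near 1, and vanishes when it is below $\sqrt{1-Y_0^2}$. The small number $Y_0$ is fixed below.

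By antisymmetry, $\sum_x\tilde\Phi_x=\sum_x\Phi_x$. On $\mathcal Z$, each $\chi_x$ is independent of $x$, and it vanishes unless $s\neq0$ and $Y<Y_0$.

**4. Local positivity.** We claim the following. *If a sequence of configurations converges site by site to some $s^\infty\in\mathcal Z$, then eventually $\tilde\Phi_0\ge0$. Equality requires agreement on the cluster with a trial state of free energy $f_*$.* There are four cases.

*(a) The paramagnet, $s^\infty=0$.* Here $V_\infty(1)\ge0$, so $t_\infty\ge1/\ln2>1$. Thus $\tilde\Phi_0=\Phi_0$ is strictly convex on a fixed neighborhood of zero. The stationary uniform state near zero is a critical point of each octahedral term, by the symmetry of the octahedron and the symmetry $u\leftrightarrow F$. It is a trial state, so the claim follows.

*(b) Spirals, $0<Y<1$.* Let $L'$ minimize $V$ on $[L_1,1]$. The trial states with $m=0$ and with $c=0$ give

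$$f_*\le V(L')+\min\big(0,\ \lambda L'-h\sqrt{L'/2}\big).$$

By Eq. (10), the random walk multiplies $s^\infty$ by $Y^{2j}$. This bounds the Zeeman term.

It also bounds the correction in $\tilde\Phi_0$ by $C\lambda\chi_0Y^{2j}+o(\lambda)$, with $C$ independent of $Y_0$. Indeed, the gradients at $s^U$ are invariant under simple cubic translations, so the walk can be moved from the coefficients onto the spins. The term $\lambda E_0P$, which has no walk, contributes only $O(\lambda m)$ to the $s^z$ gradient.

With $\bar H=\bar h\ell/\sqrt2$ and $\mathcal S\ge0$, we get

$$\liminf\frac{\tilde\Phi_0}{\lambda}\ge\ell^2Y^2+(\bar H-\ell^2)_+-(\bar H+C\chi_0)Y^{2j}\ge\max(\ell^2,\bar H)(Y^2-Y^{2j})-C\chi_0Y^{2j}.$$

This is positive once $Y_0$ is small enough.

*(c) The canted state, $Y=1$.* The calculation in (b) gives a positive limit unless $\bar H\ge\ell^2$ and the magnetization points along the field. In that remaining case $\liminf\delta/\lambda\ge\frac14$.

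Let $\mathcal S^c$ be $\mathcal S$ with $(u\cdot F)^2$ replaced by $(u\cdot F-c)^2$, and let $W=|u+F-2M\hat z|^2$. Completing squares gives

$$\varphi+\theta\tau_0+\lambda P=\mathcal S^c+\delta(W+P)+(\delta-2\lambda)n^2+\langle V-(2\delta-\lambda)L\rangle+\text{const}.$$

By Eq. (8),

$$\tilde\Phi_0\ge f_C-f_*+E\big[\tfrac12\mathcal S^c+c_0\langle(L-L_C)^2\rangle\big]+\lambda\big\{\tfrac15E[W+P]-E_0P\big\}.\tag{11}$$

Both brackets vanish, with their gradients, at $s^C$.

Consider the kernel of the limiting Hessian of the first bracket. On it the lengths are fixed, and the out-of-plane parts of $p$ and $F_i$ vanish. Let $\vartheta_x$ be the in-plane rotation angle. Let $C_i$ and $D_i$ be the mean and half-difference over displacements $\pm\frac12$ along cubic axis $i$. The linearized conditions $u\cdot F=0$ and $n=0$ read

$$C_1\vartheta=C_2C_3\vartheta,\qquad D_2D_3\vartheta=0,$$

and cyclically. Since $C_i^2=1+D_i^2$, they imply $D_1^2\vartheta=D_2^2\vartheta+D_3^2\vartheta$ and its permutations. Hence every $D_i^2\vartheta$ vanishes, and $\vartheta$ is a single affine function outside a boundary layer of fixed width.

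To second order, $E_0P=\ell^2|\nabla\vartheta|^2/4$. In the interior, $W\ge2\ell^2\vartheta^2$, with $\vartheta$ evaluated at the center of the octahedron. The walk has variance $j/2$ in each coordinate, so $EW\ge8E_0P$ for large $j$. This fixes $j$.

On the kernel, the second bracket is therefore at least $\frac3{40}E[W+P]$. It vanishes there only for rigid rotations about $\hat z$. Consequently a large fixed multiple of the first bracket, plus the second, has a nondegenerate minimum on the orbit of $s^C$, in a neighborhood of fixed size. Since $\lambda\to0$ and the first bracket is nonnegative, Eq. (11) proves the claim.

*(d) The uudd state, $Y=0$.* One pattern now has $\chi=1$ throughout the cluster, so $\tilde\Phi_0=\Phi_0-\sum_y\alpha_{0y}\cdot\xi_y$. By Eq. (8), $\tilde\Phi_0\ge f_U-f_*+\Psi$, where

$$\Psi=G-\sum_yw_ys_y^z+\text{const},\qquad G=G_0+E[2a\,u\cdot F-2\lambda n^2]-\lambda E_0P+\sum_y\mu_yL_y,$$

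$$G_0=E\big[\mathcal S+c_0\langle(L-L_U)^2\rangle\big],\qquad\mu_y=O(\lambda).$$

Both $\Psi$ and its gradient vanish at $s^U$. The polynomial $G$ is $O(3)$ invariant, which has three consequences:

- The coefficient $w_y=\partial G/\partial s_y^z$ is odd in the canting, so it is $O(m)$.
- The derivative $\partial G/\partial L_y$ is even in the canting and vanishes at $s^U$. It is therefore $O(m^2)$ at the collinear state of squared length $L_U$.
- We have $\sum_yw_y\epsilon_y=0$, separately for each invariant part of $G$.

Let $Q$ be the limiting quadratic part of $G_0$ at a collinear state with axis $\nu$. Each octahedron meets three layers. For a displacement $\psi$, let $\psi_0$ be its mean on the middle layer. Let $\psi_+$ and $\psi_-$ be its means on the outer layers whose spins are parallel and antiparallel to the middle one. Put $\eta=\psi_0-\frac12(\psi_+-\psi_-)$. Equation (9) gives

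$$Q=\ell^2E\big[b|\eta|^2\big]+Q_1,$$

where $b=1+2\theta$ if the axis of the octahedron is normal to the layers, and $b=1-\theta$ otherwise.

The part of $Q_1$ transverse to $\nu$ is nonnegative and vanishes exactly on layered displacements. Its longitudinal part is positive definite. To see this, note that $\Lambda$ supplies at least $\ell^2\eta_\parallel^2$. The length term supplies $4c_0\ell^2\langle\psi_\parallel^2\rangle\ge c_0\ell^2\eta_\parallel^2$, and $2\theta<c_0$.

The kernel of $Q$ thus consists of the layered transverse solutions of $\eta=0$. It has dimension four, so it is the tangent space of the manifold of step 2. As coordinates we use $\nu$, a spiral coordinate $k\perp\nu$ with $|k|^2=L_UY^2$, and a displacement $\psi$ normal to the manifold, on which $Q$ is positive definite.

On the manifold, $G=\text{const}+\lambda|k|^2$. There we also have $\sum w_ys_y=O(m|k|^{2j}+m\lambda|k|)$, by the argument in (b) and the third consequence above. A uniform transverse displacement has $\eta=\psi$ and is annihilated by $Q_1$. Stationarity at $s^U$ therefore gives

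$$\sum_yw_y\psi_y=2m\ell^2E[b\eta]+o(m)|\psi| .$$

Taylor expansion, with the constant fixed by $\Psi(s^U)=0$, now yields

$$\Psi=\ell^2E\big[b|\eta-m\hat z|^2\big]+Q_1(\psi)+\lambda|k|^2+o\big(m^2+|\psi|^2+\lambda|k|^2\big).\tag{12}$$

The remainders are of orders $|\psi|^2(|\psi|+|k|)$, $\lambda|\psi||k|$, $m^2|\psi|$, $m|k|^{2j}$, $m\lambda|k|$ and $o(m^2+|\psi|^2)$.

Thus $\Psi\le0$ implies $|\psi|^2+\lambda|k|^2=O(m^2)$. This settles the case $m=0$. For $m>0$, put $\psi=m\hat\psi$ and $k=m\hat k/\sqrt\lambda$. By the listed orders, $\Psi/m^2$ converges in $C^2$ on bounded sets to

$$\ell^2E\big[b|\eta(\hat\psi)-\hat z|^2\big]+Q_1(\hat\psi)+|\hat k|^2 .$$

This is strictly convex in $(\hat\psi,\hat k)$, and its minimum over them is a positive multiple of $(\nu\cdot\hat z)^2$. Its zeros therefore form one nondegenerate orbit of rotations about $\hat z$.

All points with $\Psi\le0$ approach this orbit, and near it $\Psi$ is strictly convex on a transverse slice. Since $s^U$ is a critical point with $\Psi=0$, we have $\Psi>0$ off the orbit of $s^U$. This completes the claim.

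**5. Summation.** The density $\tilde\Phi_x$ converges uniformly to $E[\mathcal S+\langle V_\infty\rangle]-\min V_\infty\ge0$. There exist $r_0$ and $e_0>0$ such that, far enough along the sequence, the conclusion of step 4 holds at $x$ whenever $\tilde\Phi_y<e_0$ for all $|y-x|\le r_0$. Otherwise a diagonal subsequence of counterexamples would converge to a member of $\mathcal Z$, contradicting step 4.

Each site with $\tilde\Phi_y\ge e_0$ has only $O(r_0^3)$ sites within distance $r_0$, and each of those contributes at least $-o(1)$. Hence $\sum_x\tilde\Phi_x\ge0$ on every periodic lattice. Equality requires every cluster to be a minimizing trial state. Overlapping clusters then belong to the same state. This contradicts the assumed failure. ∎

### B. The phase boundaries

We now extract the phase diagram from Eqs. (4) and (5), reducing $\lambda_0$ if necessary.

**Low fields.** Let $L(t)$ be the nonzero local minimizer of $V$. For $h\le h_1$, the uudd, canted and paramagnetic branches have free energies

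$$V(L),\qquad V(L)+\lambda L-h\sqrt{L/2},\qquad0,$$

each up to $O(\lambda^2)$. At $h=0$ the first and last are exact. The uudd phase therefore melts discontinuously at

$$t_N=\max_{0<L\le1}\frac{L^2+(1-\lambda)L}{2I(\sqrt L)} .$$

For $\lambda\to0$ this gives $t_N\simeq1.49$ and an entropy jump of about $0.8\ln2$.

The canted branch has a magnetization larger than that of the uudd branch by $O(1)$. They therefore cross once, at

$$h_{c1}(t)=\lambda\sqrt{2L(t)}+O(\lambda^2).$$

The paramagnet has an entropy larger than that of either ordered branch by $O(1)$, so it crosses each once as $t$ increases. The same holds along $h=h_{c1}(t)$. Thus three first order lines meet in exactly one triple point.

**The second order line.** Put $\omega(L)=\operatorname{artanh}\sqrt L/\sqrt L=\sum_{k\ge0}L^k/(2k+1)$. At fixed $M$, $f_C$ is strictly convex in $L$. Its minimizer is canted exactly when $t\omega(M^2)<2(\kappa+3M^2)$, and then

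$$4M^2=L+\tfrac12t\omega(L)-\kappa,\qquad h=8M(2M^2-L+a).\tag{13}$$

The canting vanishes on the curve

$$t=\frac{2(\kappa+3M^2)M}{\operatorname{artanh}M},\qquad h=8M(M^2+a),\tag{14}$$

which ends at $t=0$, $h_{c2}=8(1+a)$.

For $t\le\frac65$ the minimizer of $f_C$ has $L>\frac12$ already at $h=0$. The function $2M^2-L+a=\frac12(V'+\lambda)$ is convex in $L$ and negative at $L=\frac12$. Hence $h$ increases with $M$ all the way to the curve (14), and the transition there is continuous.

**The tricritical point.** For $t\ge\frac65$, convexity of $\omega$ makes the canted range an interval $M_-<M<M_+$. It closes at the maximum temperature of the curve (14). Outside this interval,

$$h=2M^3+2(4a-\kappa)M+t\operatorname{artanh}M$$

is increasing. Inside it, put $\beta=\frac12t\omega'(L)$. By Eq. (13), $dh/dM$ has the sign of

$$D(L)=(\tfrac12t\omega-\kappa)(3\beta-1)+L(\beta-3)+2a(1+\beta).$$

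This function is convex, because

$$D'=3(\beta^2-1)+\beta'\big[3(\tfrac12t\omega-\kappa)+L+2a\big]$$

is increasing. At either end of the interval,

$$D=2\big[M^2(5\beta-3)+a(1+\beta)\big],\qquad D'=3(\beta^2-1)+\beta'(10M^2+2a).$$

Along the curve (14), $\beta=(\kappa+3M^2)\omega'/\omega$. This increases strictly with $M$, since $\omega=\int_0^1dx/(1-Lx^2)$ is log-convex. It equals 3 at the temperature maximum. Therefore $D>0$ at $M_+$.

For $a=\lambda=0$, the value of $D$ at $M_-$ has one simple zero, at the temperature $t_*$ where $\beta=\frac35$. At $M^2=\frac14$ one has $\omega=\ln3$ and $\beta<0.54$, so this zero has $M^2>\frac14$. It follows that $t_*/2>1.137$ and $\omega''>0.697$. Hence $D'>1.98-1.92>0$ at $M_-$ for all $t\ge t_*$. The simple zero and these strict inequalities persist for small $a$ and $\lambda$.

For $t\ge t_*$, $h(M)$ is thus strictly increasing, and both transitions are continuous. For $\frac65\le t<t_*$ it has exactly one decreasing interval, which starts at $M_-$. The Maxwell construction gives a single jump from the paramagnet. The jump ends in the canted phase because $h(M_-)<h(M_+)$.

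The canted–paramagnetic boundary is therefore first order from the triple point to a unique tricritical point, and follows Eq. (14) beyond it. The tricritical point is the solution with $t>\frac65$ of

$$M^2(3-5\beta)=a(1+\beta),\qquad\beta=(\kappa+3M^2)\frac{\omega'(M^2)}{\omega(M^2)}.\tag{15}$$

As $a,\lambda\to0$ it tends to $M^2\simeq0.28$, $h\simeq1.2$, $t\simeq2.4$.

## IV. Summary

For an open set of exchange constants, the phase diagram that Dubois and Kumar obtained from a postulated free energy follows from the short-range exchange Hamiltonian. The three order parameters come out of the minimization, and Eq. (6) is the resulting free energy. The ratio $h_{c2}/h_{c1}\sim4\sqrt2/\lambda$ is large because the couplings lie near the degenerate point 6:3:4.

The results have two limits. First, they are exact statements about mean-field theory with three exchanges. Quantum fluctuations$^{(9)}$ and longer cycles$^{(5)}$ matter quantitatively, and we claim no fit to experiment.

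Second, we have not calculated $\lambda_0$. Theorems 1 and 2 cover the Ceperley–Jacucci constants, but Section III is not claimed for them. For those constants the bound $\beta\ge\kappa/3+M^2$ shows that Eq. (15) has no solution. The tricritical point is thus a sensitive constraint on the nearest-neighbor combination $a$.

## References

1. J. S. Xia, W. Ni and E. D. Adams, Phys. Rev. Lett. **70**, 1481 (1993). For a review see D. D. Osheroff, J. Low Temp. Phys. **87**, 297 (1992).
2. H. Fukuyama *et al.*, "Nuclear Magnetic Orderings and Frustration in Bcc ³He in High Magnetic Fields," arXiv:cond-mat/0505177.
3. M. Roger, J. H. Hetherington and J. M. Delrieu, Rev. Mod. Phys. **55**, 1 (1983).
4. H. L. Stipdonk and J. H. Hetherington, Phys. Rev. B **31**, 4684 (1985); H. Godfrin and D. D. Osheroff, Phys. Rev. B **38**, 4492 (1988).
5. D. M. Ceperley and G. Jacucci, Phys. Rev. Lett. **58**, 1648 (1987); L. Cândido, G.-Q. Hai and D. M. Ceperley, Phys. Rev. B **84**, 064515 (2011).
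6. J. Dubois and P. Kumar, "A Model for Solid ³He: II," arXiv:cond-mat/9412111.
7. R. A. Guyer and P. Kumar, J. Low Temp. Phys. **47**, 321 (1982).
8. D. H. Lyons and T. A. Kaplan, J. Phys. Chem. Solids **25**, 645 (1964); W. Holsztyński and J. Slawny, Commun. Math. Phys. **61**, 177 (1978). For classical ring-exchange ground states on the triangular lattice see K. Kubo and T. Momoi, arXiv:cond-mat/9708140.
9. M. C. Cross and R. N. Bhatt, J. Low Temp. Phys. **57**, 573 (1984).
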